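\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\mf}{\mathrm{mf}}
\newcommand{\sfr}{\mathrm{sf}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\wt}{\widetilde}

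\begin{document}

\title[Frobenius numbers of blocks of quasi-simple groups]{Sharper bounds for the Frobenius numbers of blocks of quasi-simple finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be an $\ell$-block of a quasi-simple finite group $G$, with a defect group generated by $d$ elements. We prove that $B$ has Morita Frobenius number at most $2$, and that this number is $1$ unless $G$ is $E_8(q)$ with $\ell\nmid q$. We also prove that $B$ has strong Frobenius number at most $\max\{30,4g(d)\}$, where $g$ is Landau's function, and that an absolute bound holds outside the linear and unitary groups. These results replace the bounds $4$ and $4|D|^2!$ of Farrell and Kessar, in which $D$ is the defect group. For every $d$, the value $g(d)$ is attained by a block of a special linear group at a suitable prime.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

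Fix a prime $\ell$, put $k=\overline\FF_\ell$, and let $\cO$ be the ring of Witt vectors of $k$. Write $d(D)$ for the least number of generators of a finite $\ell$-group $D$. Let $g(d)$ be Landau's function, that is, the largest order of a permutation of $d$ letters. Let $\cX$ be the finite set consisting of the covering groups of the sporadic groups, the Tits group and the exceptional covering groups. Our main result is as follows; the invariants in it are recalled in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $B$ be a block algebra of $\cO G$ with defect group $D$, where $G$ is a quasi-simple finite group.
\begin{enumerate}[\rm(i)]
\item Both $B$ and $k\otimes_\cO B$ have Morita Frobenius number at most $2$. Both numbers equal $1$, except possibly when $G\cong E_8(q)$ with $\ell\nmid q$.
\item The strong Frobenius number of $B$ satisfies
\[
\sfr(B)\le
\begin{cases}
30 & \text{if } G\in\cX,\\
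4g(d(D)) & \text{if $G\notin\cX$ and $G/Z(G)\cong\mathrm{PSL}_n(q)$ or $\mathrm{PSU}_n(q)$},\\
4 & \text{if } G\cong E_8(q),\\
2 & \text{in all other cases.}
\end{cases}
\]
\end{enumerate}
\end{thm}

Farrell and Kessar \cite[Theorem 1.1]{FK}, building on \cite{F}, proved that the Morita Frobenius number is at most $4$ and that $\sfr(B)\le 4|D|^2!$. In non-defining characteristic, their results also allow Morita Frobenius number $2$ in types $D_n$, $G_2$, $F_4$, $E_6$ and $E_7$. Since $\log g(d)\sim\sqrt{d\log d}$ \cite{La} and $d(D)\le\log_2|D|$, the bound in (ii) grows more slowly than any positive power of $|D|$.

The dependence on $D$ cannot be removed. Moreover, among bounds which depend on $d(D)$ alone, ours is best possible up to a factor of $4$ once $d(D)\geq 7$.

\begin{thm}\label{thm:sharp}\leavevmode
\begin{enumerate}[\rm(i)]
\item For any prime $\ell$, every positive integer is the strong Frobenius number of an $\ell$-block of a quasi-simple group $\SL_n(q)$.
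\item Let $d\ge1$ and let $\ell$ be an odd prime with $\ell\equiv1\pmod{g(d)}$. Some quasi-simple group $\SL_n(q)$ has an $\ell$-block with abelian defect groups of rank $d$ and strong Frobenius number $g(d)$.
\end{enumerate}
\end{thm}

In terms of fields of definition, Theorem~\ref{thm:main}(i) gives the following strengthening of \cite[Theorem 1.6]{FK}.

\begin{cor}\label{cor:basic}
For $G$ quasi-simple, the basic algebras of the blocks of $kG$ are defined over $\FF_{\ell^2}$. They are defined over $\FF_\ell$, except possibly when $G\cong E_8(q)$ with $\ell\nmid q$.
\end{cor}

We do not decide whether Morita Frobenius number $2$ occurs for $E_8(q)$; Proposition~\ref{prop:notA}(iii) restricts the blocks for which it could. Nor do we claim that the constants $4$ and $30$ are optimal.

Both invariants arose from work on Donovan's conjecture. Benson and Kessar \cite{BK} found the first blocks with Morita Frobenius number greater than $1$, and Eisele and Livesey \cite{EiL} showed that this number is unbounded on the class of all finite groups. The strong Frobenius number was introduced by Eaton and Livesey (see \cite{EL}). Proofs of Donovan's conjecture over $k$ and over $\cO$ have recently been announced \cite{OA}. That conjecture is a finiteness statement for a fixed defect group, so it does not yield the bounds above, and we do not use it. For two $2$-blocks of $E_7(q)$ we do use a recent theorem of Eaton, Eisele, Kessar, Linckelmann and Schaeffer Fry \cite{EEKLS} on quaternion defect groups.

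From \cite{FK} we take the strategy of applying the Bonnaf\'e--Dat--Rouquier theorem and then compensating for a Galois automorphism by a linear character. This fixes each character up to a diagonal automorphism, which may depend on the character. To bound the strong Frobenius number one has to remove all these diagonal automorphisms at once. We do so by means of a Chevalley automorphism composed with complex conjugation. The link between Chevalley automorphisms and contragredients is well known (see \cite{Pr}), and the cancellation is a form of the ``centre kills'' argument in group cohomology.

Section~\ref{sec:prelim} contains general lemmas, and Section~\ref{sec:galois} carries out the cancellation for finite reductive groups. Section~\ref{sec:BDR} sets up the reduction which is used in Section~\ref{sec:nondef} for non-defining characteristic. The other quasi-simple groups are treated in Sections~\ref{sec:def} and~\ref{sec:spor}. Section~\ref{sec:normal} computes the strong Frobenius numbers of some blocks with a normal defect group, and Section~\ref{sec:proofs} completes the proofs.

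\section{Preliminaries}\label{sec:prelim}

\subsection{Frobenius numbers}
Let $K$ be the field of fractions of $\cO$ and $\bar K$ an algebraic closure of $K$. Fix an automorphism $\sigma$ of $\bar K$ which extends the Frobenius automorphism of $\cO$ and fixes all roots of unity of $\ell$-power order \cite[Lemma 2.2]{FK}. It raises each $\ell'$-root of unity to its $\ell$th power.

Let $H$ be a finite group, $b$ a block idempotent of $\cO H$, and $B=\cO Hb$. The \emph{Morita Frobenius number} $\mf(B)$ is the least $m\geq1$ for which the $\cO$-algebras $B$ and $\cO H\sigma^m(b)$ are Morita equivalent. The definition over $k$ is analogous. The \emph{strong Frobenius number} $\sfr(B)$ is the least $m\ge1$ for which some $\cO$-algebra isomorphism $B\to\cO H\sigma^m(b)$ induces the map $\chi\mapsto\sigma^m\circ\chi$ on $\Irr(b)$. We use the following facts freely. They come from \cite{EL} and \cite{Li}, and are collected in \cite[Propositions 2.5 and 2.6]{FK}.

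\begin{prop}\label{prop:basic}
We have $\mf(k\otimes_\cO B)\le\mf(B)\le\sfr(B)$. The numbers $\mf(B)$ and $\sfr(B)$ are invariant under Morita equivalences of blocks over $\cO$. If $B$ has cyclic or Klein four defect groups, then $\sfr(B)=1$.
\end{prop}

\subsection{Operators on characters}
Characters take values in the maximal abelian extension $\QQ^{\rm ab}$ of $\QQ$ in $\bar K$. Put $\Gamma=\mathrm{Gal}(\QQ^{\rm ab}/\QQ)$ and regard $\sigma$ as an element of $\Gamma$. Let $\kappa\in\Gamma$ invert all roots of unity. Let $\kappa'\in\Gamma$ invert the $\ell'$-roots of unity and fix those of $\ell$-power order.

Let $Z$ be a central $\ell$-subgroup of $H$. Each block $b$ of $H$ dominates a unique block $\bar b$ of $H/Z$.

\begin{defi}
An \emph{operator} of $H$ of \emph{degree} $\gamma\in\Gamma$ is a map on generalised characters given by
\[\chi\longmapsto\lambda\cdot(\gamma\circ\chi\circ\varphi),\]
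where $\lambda$ is a linear character of $H$ of $\ell'$-order and $\varphi$ is an automorphism of $H$ with $\varphi(Z)=Z$.
\end{defi}

Operators permute $\Irr(H)$ and the blocks of $H$. Products and inverses of operators are operators, and degrees multiply.

\begin{lem}\label{lem:operator}
Let $\alpha$ be an operator of $H$ of degree $\sigma^m$, where $m\ge1$. If $\alpha$ fixes $b$, then $\mf(\cO(H/Z)\bar b)\le m$. If $\alpha$ fixes every element of $\Irr(b)$, then $\sfr(\cO(H/Z)\bar b)\le m$.
\end{lem}

\begin{proof}
The rule $h\mapsto\lambda(h)\varphi(h)$ defines an $\cO$-algebra automorphism $\rho$ of $\cO H$, and $\alpha(\chi)=(\sigma^m\chi)\circ\rho$, where characters are extended linearly. Thus $\rho$ sends the central idempotent of $\alpha(\chi)$ to that of $\sigma^m\chi$. If $\alpha$ fixes $b$, it follows that $\rho(b)=\sigma^m(b)$. If $\alpha$ fixes $\Irr(b)$ pointwise, then $\rho$ induces $\chi\mapsto\sigma^m\chi$ on $\Irr(b)$. Finally, $\rho$ descends to $\cO(H/Z)$, because $\lambda$ is trivial on $Z$ and $\varphi(Z)=Z$.
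\end{proof}

\begin{lem}\label{lem:cancel}
Let an abelian group $A$ act transitively on a set $\Omega$. Let $\alpha$ and $\iota$ be permutations of $\Omega$ such that $\alpha a=a\alpha$ and $\iota a=a^{-1}\iota$ for all $a\in A$. Then $\alpha\iota\alpha\iota^{-1}$ is the identity.
\end{lem}

\begin{proof}
A transitive abelian permutation group is its own centraliser. So $\alpha$ acts as some $a\in A$, and $\iota\alpha\iota^{-1}$ acts as $a^{-1}$.
\end{proof}

\section{Galois actions and Chevalley automorphisms}\label{sec:galois}

\subsection{Notation}
Let $\bG$ be a simple, simply connected algebraic group over $\overline\FF_p$, and let $F$ be a Steinberg endomorphism such that $G=\bG^F$ is quasi-simple. In this section $p=\ell$ is allowed. Fix a regular embedding $\bG\le\wt\bG$, taking $\wt\bG=\bG$ if $\bG$ is not of type $A$ and $Z(\bG)=1$. Let $\wt\bG^*\to\bG^*$ be the dual surjection. We write $x$ for the image of $\tilde x\in\wt\bG^*$. If $\tilde x$ is semisimple, then $C_{\wt\bG^*}(\tilde x)$ is connected and maps onto $C^\circ_{\bG^*}(x)$. The group $C_{\bG^*}(x)/C^\circ_{\bG^*}(x)$ embeds in $\Irr(Z(\bG))$, and its exponent divides the order of $x$ \cite[13.14, 13.15]{DM}.

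Let $\bL$ be an $F$-stable Levi subgroup of $\bG$, and put $\wt\bL=Z(\wt\bG)\bL$. Ordinary letters $L$, $\wt L$, $\wt G$ denote groups of $F$-fixed points. Let $L\le N\le N_G(\bL)$ with $N/L$ cyclic. Since $[\wt L,N]\le L$, the product $\wt N=\wt LN$ is a group, and $\wt N/L=\wt L/L\times N/L$.

Let $\Delta$ be the group of permutations of $\Irr(N)$ induced by $\wt L$. It is a quotient of $\wt L/LZ(\wt\bG)^F\cong H^1(F,Z(\bG))$, and hence of $Z(\bG)$. For $\tilde\chi\in\Irr(\wt L)$ put
\[\Omega(\tilde\chi)=\{\psi\in\Irr(N):\langle\psi_L,\tilde\chi_L\rangle\ne0\}.\]

Operators are taken with respect to an $\ell$-subgroup $Z$ of $Z(G)$. We only use operators of $\wt N$ whose automorphism stabilises $\wt L$ and $N$. By restricting its defining data, such an operator $\alpha$ gives operators of $\wt L$, $N$ and $L$, again denoted by $\alpha$. Clearly $\alpha(\Omega(\tilde\chi))=\Omega(\alpha\tilde\chi)$.

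An element $z\in Z(\wt\bL^*)^F$ defines a linear character $\hat z$ of $\wt L$, and similarly for $\bL$. By the character formula \cite[12.2]{DM}, the Deligne--Lusztig characters $R_\bS(\theta)$ of $\wt L$ satisfy
\begin{equation}\label{eq:DL}
\gamma\circ R_\bS(\theta)=R_\bS(\gamma\circ\theta)\quad(\gamma\in\Gamma),\qquad \hat z\,R_\bS(\theta)=R_\bS(\hat z\theta).
\end{equation}

\subsection{Uniform classes}
Two irreducible characters of $\wt L$ lie in the same \emph{uniform class} if they have the same multiplicity in every $R_\bS(\theta)$. Each uniform class is contained in one Lusztig series. Call a simple component of a reductive group \emph{exceptional} if it has type $G_2$, $F_4$ or $E_n$, or if its rational type is ${}^2B_2$.

\begin{lem}\label{lem:uniform}
Let $\tilde x\in\wt\bL^{*F}$ be semisimple and put $\mathbf C=C_{\wt\bL^*}(\tilde x)$.
\begin{enumerate}[\rm(i)]
\item If $\mathbf C$ has no exceptional component, then all uniform classes in $\cE(\wt L,\tilde x)$ are singletons.
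\item Every uniform class has at most two elements, with one exception. This consists of the four unipotent characters $E_8[\zeta^i]$ of $E_8(q)$, which are Galois conjugate and have character field $\QQ(\zeta)$, with $\zeta$ of order $5$.
\item If $\mathbf C$ has type $E_6$, then $\cE(\wt L,\tilde x)$ contains just one uniform class of size two. It corresponds under Jordan decomposition to the two irrational unipotent characters of $\mathbf C^F$. These are complex conjugate, with character field $\QQ(\sqrt{-3})$.
\end{enumerate}
\end{lem}

\begin{proof}
Jordan decomposition preserves multiplicities in Deligne--Lusztig characters up to a common sign \cite[4.23]{Lu84}. So these are statements about the unipotent characters of $\mathbf C^F$, for which they are known. For (i), see \cite[8.1(a)]{Lu88}. If $\mathbf C$ has an exceptional component, then all its other components have type $A$. The statements for the exceptional components, and for ${}^3D_4$, are read off from Lusztig's classification; see \cite[\S13.9]{Car}, \cite[\S6]{DM90} and, for the character fields, \cite[\S5]{Ge}.
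\end{proof}

\subsection{Cancelling diagonal automorphisms}

\begin{lem}\label{lem:phi}
Let $j=\pm p^a$ with $a\ge0$. There is an automorphism $\varphi_j$ of $\wt G$ which stabilises $G$, $\wt L$ and $N$, acts trivially on $N/L$, and acts as the $j$th power map on $Z(G)$ and on $\wt L/L$. It satisfies $R_\bS(\theta)\circ\varphi_j=R_\bS(\theta^j)$ for all Deligne--Lusztig characters of $\wt L$.
\end{lem}

\begin{proof}
Let $\bS$ be an $F$-stable maximal torus of $\wt\bL$. By the isogeny theorem there is a bijective endomorphism $\varphi$ of $\wt\bG$ inducing $t\mapsto t^j$ on $\bS$, and it is unique up to composition with $\ad(t)$ for $t\in\bS$. The isogenies $F\varphi$ and $\varphi F$ agree on $\bS$, so $F\varphi=\ad(t)\varphi F$ for some $t\in\bS$. By the Lang--Steinberg theorem there is $u\in\bS$ with $F(u)tu^{-1}=1$. Then $\varphi_\bS=\ad(u)\varphi$ commutes with $F$.

The map $\varphi_\bS$ sends each root subgroup to itself or to its opposite, and acts trivially on the Weyl group. It therefore has all the properties in the first assertion. By transport of structure \cite[13.22]{DM}, we have $R_\bS(\theta)\circ\varphi_\bS=R_\bS(\theta^j)$.

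Fix one such torus $\bT$ and put $\varphi_j=\varphi_\bT$. If $\bS={}^h\bT$ with $h\in\wt\bL$, then $\ad(h\varphi_j(h)^{-1})\varphi_j$ induces the $j$th power map on $\bS$. Hence $\varphi_\bS=\ad(y)\varphi_j$ for some $y\in\wt\bL$. Both $\varphi_\bS$ and $\varphi_j$ commute with $F$, so $y^{-1}F(y)\in Z(\wt\bG)$. As $Z(\wt\bG)$ is connected, we may take $y\in\wt L$. Thus $\varphi_\bS$ and $\varphi_j$ act in the same way on class functions of $\wt L$.
\end{proof}

Define an operator of $\wt N$ of degree $\kappa$ by
\[\iota(\chi)=\kappa\circ\chi\circ\varphi_{-1}.\]
By Lemma~\ref{lem:phi} and \eqref{eq:DL}, it fixes every Deligne--Lusztig character of $\wt L$. Moreover, $\iota\delta=\delta^{-1}\iota$ for all $\delta\in\Delta$.

\begin{prop}\label{prop:key}
Let $\cY$ be a union of Lusztig series $\cE(\wt L,\tilde x)$, each with $C_{\wt\bG^*}(\tilde x)\le\wt\bL^*$. If $\bG$ has type $E_7$ and one of the elements $x$ has order $2$, assume that $\bL=\bG$. Let $\alpha$ be an operator of $\wt N$ of degree $\gamma$ which fixes the Deligne--Lusztig characters belonging to these series, and which commutes with $\Delta$ on $\Irr(N)$.

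Then $\beta=\alpha\iota\alpha\iota^{-1}$ has degree $\gamma^2$, and it fixes $\Omega(\tilde\chi)$ pointwise for every $\tilde\chi\in\cY$ other than the characters $E_8[\zeta^i]$. If these lie in $\cY$, then they are fixed by $\beta^2$.
\end{prop}

\begin{proof}
The degree is $\gamma^2$ because $\Gamma$ is abelian. Both $\alpha$ and $\iota$ are isometries, so they stabilise each uniform class in $\cY$. Note also that if $\bL=\bG$, then all operators of $N=G$ commute with $\Gamma$, since $G$ is perfect.

Let $\tilde\chi\in\cE(\wt L,\tilde x)\subseteq\cY$. An element of $N/L$ which fixes $\tilde\chi$ corresponds by duality to an element of $N_{\wt\bG^*}(\wt\bL^*)/\wt\bL^*$ which fixes the $\wt\bL^*$-class of $\tilde x$. This element is trivial, as $C_{\wt\bG^*}(\tilde x)\le\wt\bL^*$. Thus $\tilde\psi=\Ind_{\wt L}^{\wt N}\tilde\chi$ is irreducible. By Mackey's formula, $\Omega(\tilde\chi)$ is the set of constituents of $\tilde\psi_N$. So $\Omega(\tilde\chi)$ is a single $\Delta$-orbit. We distinguish cases according to the uniform class $U$ of $\tilde\chi$.

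If $|U|=1$, then $\alpha$ and $\iota$ stabilise $\Omega(\tilde\chi)$, and Lemma~\ref{lem:cancel} applies with $A=\Delta$.

Suppose that $U=\{\tilde\chi,\tilde\chi'\}$ has two elements. Then $\beta$ acts trivially on $U$, so we may assume that $|\Omega(\tilde\chi)|>1$. As $\wt N/N$ is abelian, $\tilde\psi$ is then fixed under multiplication by a non-trivial linear character of $\wt N/N$. Hence $\hat z\tilde\chi$ is $N$-conjugate to $\tilde\chi$ for some $z\neq1$ in the kernel of $\wt\bG^*\to\bG^*$. It follows that $\tilde xz$ is conjugate to $\tilde x$, so $C_{\bG^*}(x)$ is disconnected. In particular $x\ne1$ and $Z(\bG)\ne1$.

Since $C^\circ_{\bG^*}(x)$ has an exceptional component, $\bG$ must have type $E_7$, and $\bM^*=C^\circ_{\bG^*}(x)$ must be a Levi subgroup of type $E_6$. The group $N_{\bG^*}(\bM^*)/\bM^*$ has order $2$ and inverts $Z(\bM^*)$. So $x$ has order $2$, and $\bL=\bG$ by hypothesis. Jordan decomposition is given here by Lusztig induction \cite[13.25]{DM}. By Lemma~\ref{lem:uniform}(iii), the restrictions of $\tilde\chi$ and $\tilde\chi'$ to $G$ are therefore $\pm R_\bM^\bG(\hat x\mu)$ and $\pm R_\bM^\bG(\hat x\bar\mu)$ for a unipotent character $\mu$ with complex conjugate $\bar\mu$. As $\hat x$ is rational, $\kappa$ interchanges them. So $A=\langle\kappa\rangle\times\Delta$ is transitive on $\Omega(\tilde\chi)\cup\Omega(\tilde\chi')$. This group has exponent $2$ and commutes with $\alpha$ and $\iota$, so Lemma~\ref{lem:cancel} applies again.

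Finally, suppose that $|U|=4$. Then $\bL=\bG=\wt\bG$, and $\Gamma$ induces a transitive cyclic group of order $4$ on $U$. Both $\alpha$ and $\iota$ commute with this group, so they act as elements of it. Thus $\beta^2$ acts on $U$ as $\alpha^4=1$.
\end{proof}

\section{The Bonnaf\'e--Dat--Rouquier reduction}\label{sec:BDR}

Assume now that $p\ne\ell$. Let $s\in\bG^{*F}$ be a semisimple $\ell'$-element, and let $\tilde s\in\wt\bG^{*F}$ be an $\ell'$-element which maps to $s$. As usual, $\cE_\ell(G,s)$ is the union of the series whose label has $\ell'$-part conjugate to $s$. It is a union of blocks, each of which meets $\cE(G,s)$ \cite[Theorem 9.12]{CE}.

Call an $F$-stable Levi subgroup $\bL^*$ of $\bG^*$ \emph{admissible} if it contains $C^\circ_{\bG^*}(s)$, it is normalised by $C_{\bG^*}(s)^F$, and $\bN^*/\bL^*$ is cyclic, where $\bN^*=C_{\bG^*}(s)^F\bL^*$. In that case let $\bL$ be dual to $\bL^*$, and let $N/L\le N_G(\bL)/L$ correspond to $\bN^*/\bL^*$ under duality. It is a cyclic $\ell'$-group.

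\begin{thm}[Bonnaf\'e--Dat--Rouquier]\label{thm:BDR}
Let $\bL^*$ be admissible. There is a bijection $b\mapsto b'$ from the blocks of $G$ in $\cE_\ell(G,s)$ to the blocks of $N$ which cover a block in $\cE_\ell(L,s)$, such that $b$ and $b'$ have a common defect group. For every $\ell$-subgroup $Z$ of $Z(G)$, the algebras $\cO(G/Z)\bar b$ and $\cO(N/Z)\bar b'$ are Morita equivalent.
\end{thm}

For the minimal Levi subgroup containing $C^\circ_{\bG^*}(s)$, the underlying splendid Rickard equivalence and Morita equivalence are given by \cite[Theorem 7.7]{BDR}. For an arbitrary admissible $\bL^*$, see \cite[Theorem 2.26]{Ru} or \cite[\S9]{Cab}. The passage to the unramified ring $\cO$ and to the quotient by $Z$ is \cite[Proposition 4.2]{FK}, whose proof does not use minimality. For the Suzuki and Ree groups, see also \cite[Remark 4.6]{FK}.

By \cite[Proposition 11.7]{Bo06}, each character in $\cE_\ell(L,s)$ lies under a character in $\cE_\ell(\wt L,\tilde s)$. Hence
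\begin{equation}\label{eq:cover}
\Irr(b')\subseteq\bigcup_{\tilde\chi\in\cE_\ell(\wt L,\tilde s)}\Omega(\tilde\chi).
\end{equation}
Likewise, $\Irr(b')$ meets $\Omega(\tilde\chi)$ for some $\tilde\chi\in\cE(\wt L,\tilde s)$.

The next lemma chooses $\bL^*$. The idea of enlarging the Levi subgroup in type $D$ is due to Bonnaf\'e, Dat and Rouquier; see \cite[Remark 9.24]{Cab}.

\begin{lem}\label{lem:levi}
Suppose that $\bG$ is not of type $A$, and that $s$ is not an isolated element of order $5$ in type $E_8$. There exist an admissible $\bL^*$ and a divisor $m$ of $4$ or of $6$, prime to $\ell$, such that $\tilde s^m$ is central in the preimage of $\bN^*$ in $\wt\bG^*$. If $\bG$ has type $E_7$ and $s^2=1$, one can take $\bL^*=\bG^*$.
\end{lem}

\begin{proof}
Given an admissible $\bL^*$, let $m$ be the order of $\tilde s$ modulo the centre of the preimage of $\bN^*$. It is prime to $\ell$. Let $a$ be the order of $s$ modulo $Z(\bL^*)$, and let $e$ be the exponent of $Z(\bG)$. Then $\tilde s^a$ is central in $\wt\bL^*$. Taking commutators with $\tilde s$ defines a homomorphism from $C_{\bG^*}(s)/C^\circ_{\bG^*}(s)$ to $Z(\wt\bG^*)$, so $\tilde s^e$ centralises the preimage of $C_{\bG^*}(s)$. Thus $m$ divides $\mathrm{lcm}(a,e)$. This proves the last assertion.

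Now let $\bL^*$ be the minimal Levi subgroup containing $C^\circ_{\bG^*}(s)$, so that $s$ is isolated in $\bL^*$. At most one component of $\bL^*$ is not of type $A$. By \cite[\S5]{Bo05}, either $a=1$ or $a$ is a coefficient of the highest root of that component. This gives the following table.
\[
\begin{array}{c|cccccc}
\text{type} & B,C & D & G_2,F_4 & E_6 & E_7 & E_8\\ \hline
a\text{ is at most} & 2 & 2 & 4 & 3 & 4 & 6\\
e\text{ divides} & 2 & 4 & 1 & 3 & 2 & 1
\end{array}
\]
The value $a=5$ occurs only in the excluded case. So we are done if $\bN^*/\bL^*$ is cyclic.

Otherwise $Z(\bG)$ is a Klein four group on which $F$ acts trivially. Then $p$ is odd and $\bG^*=\mathrm{SO}(V)/\{\pm1\}$, with $F$ induced by a Frobenius map of the orthogonal space $V$. Lift $s$ to $\dot s\in\mathrm{SO}(V)$, with eigenspaces $V_\mu$. Redefine $\bL^*$ to be the image of the Levi subgroup
\[\mathrm{SO}(V_1\oplus V_{-1})\times\prod_{\{\mu,\mu^{-1}\},\ \mu\ne\pm1}\GL(V_\mu).\]
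This group is unchanged when $\dot s$ is replaced by $-\dot s$. Hence $\bL^*$ is $F$-stable and is normalised by $C_{\bG^*}(s)$. It contains the image of $C_{\mathrm{SO}(V)}(\dot s)$, which has index at most $2$ in $C_{\bG^*}(s)$. So $\bL^*$ is admissible, and again $a\le2$.
\end{proof}

\section{Groups of Lie type in non-defining characteristic}\label{sec:nondef}

Keep the notation of Section~\ref{sec:BDR}. Let $b$ be a block of $G$ in $\cE_\ell(G,s)$, let $Z$ be an $\ell$-subgroup of $Z(G)$, and put $B=\cO(G/Z)\bar b$. By Theorem~\ref{thm:BDR} and Lemma~\ref{lem:operator}, we can bound $\mf(B)$ and $\sfr(B)$ by finding operators of $N$ which fix $\Irr(b')$ setwise and pointwise, respectively.

\subsection{Types other than $A$}

\begin{prop}\label{prop:notA}
Suppose that $\bG$ is not of type $A$.
\begin{enumerate}[\rm(i)]
\item We have $\sfr(B)\le4$, and $\sfr(B)\le2$ if $\bG$ is not of type $E_8$.
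\item We have $\mf(B)\le2$.
\item If $C^\circ_{\bG^*}(s)$ has no exceptional component, and $s$ is not an isolated element of order $5$ in type $E_8$, then $\mf(B)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
First let $s$ be isolated of order $5$ in type $E_8$. Then $C_{\bG^*}(s)$ has type $A_4\times A_4$, so all uniform classes in $\cE_\ell(G,s)$ are singletons. By \eqref{eq:DL}, $\sigma^4$ fixes the relevant Deligne--Lusztig characters, and hence fixes $\cE_\ell(G,s)$ pointwise. The Weyl group contains $-1$, so $R_\bS(\theta)=R_\bS(\theta^{-1})$ for all $(\bS,\theta)$. Since $\ell^2\equiv\pm1\pmod5$, it follows that $\sigma^2$ fixes $\cE(G,s)$ pointwise, and so fixes $b$. This proves (i) and (ii) in this case.

In all other cases choose $\bL^*$ and $m$ as in Lemma~\ref{lem:levi}, with $\bL^*=\bG^*$ if $\bG$ has type $E_7$ and $s^2=1$. There is $u\in\{\ell,-\ell\}$ with $u\equiv1\pmod m$. Put $\gamma=\sigma$ if $u=\ell$, and $\gamma=\sigma\kappa'$ if $u=-\ell$. In both cases $\gamma^2=\sigma^2$.

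The element $z=\tilde s^{1-u}$ is central in the preimage of $\bN^*$. So $\hat z$ is an $N$-stable linear character of $\wt L$ of $\ell'$-order. As $\wt N/\wt L$ is cyclic, $\hat z$ extends to a linear character $\lambda$ of $\wt N$ of $\ell'$-order. Define
\[\alpha(\chi)=\lambda\cdot(\gamma\circ\chi).\]
This operator commutes with $\Delta$, because $\lambda$ is a class function on $\wt N$. Suppose that $R_\bS(\theta)$ belongs to $\cE_\ell(\wt L,\tilde s)$. Then $(\bS,\theta_{\ell'})$ corresponds to $\tilde s$, so $\hat z$ restricts to $\theta_{\ell'}^{1-u}$ on $\bS^F$ \cite[Lemma 3.1]{FK}. Also $\gamma\circ\theta=\theta_\ell\theta_{\ell'}^u$. Hence $\alpha$ fixes $R_\bS(\theta)$, by \eqref{eq:DL}.

Apply Proposition~\ref{prop:key} with $\cY=\cE_\ell(\wt L,\tilde s)$, and use \eqref{eq:cover}. The operator $\beta$ has degree $\sigma^2$, and it fixes $\Irr(b')$ pointwise unless $\bG$ has type $E_8$ and $s=1$. In that case $\beta^2$ fixes $\Irr(b')$ pointwise, and $\mf(B)\le2$ by \cite[Proposition 5.1]{FK}. This proves (i) and (ii).

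For (iii), put $\alpha'=\alpha$ if $u=\ell$, and $\alpha'(\chi)=\lambda\cdot(\sigma\circ\chi\circ\varphi_{-1})$ if $u=-\ell$. Then $\alpha'$ has degree $\sigma$. If $R_\bS(\theta)$ belongs to $\cE(\wt L,\tilde s)$, then $\theta$ has $\ell'$-order, and $\alpha'R_\bS(\theta)=R_\bS(\hat z\theta^u)=R_\bS(\theta)$. By Lemma~\ref{lem:uniform}(i), $\alpha'$ fixes $\cE(\wt L,\tilde s)$ pointwise. Choose $\tilde\chi$ in this series and $\psi\in\Irr(b')\cap\Omega(\tilde\chi)$. We saw in the proof of Proposition~\ref{prop:key} that $\Omega(\tilde\chi)$ is a $\Delta$-orbit. So $\delta\alpha'\psi=\psi$ for some $\delta\in\Delta$. Thus $\delta\alpha'$ is an operator of $N$ of degree $\sigma$ which fixes $b'$.
\end{proof}

\subsection{Centralisers with an exceptional component}

\begin{lem}\label{lem:quaternion}
Let $\ell=2$, and let $c$ be a block of a finite group $H$ with generalised quaternion defect groups. If $Z$ is a central $2$-subgroup of $H$, then $\mf(\cO(H/Z)\bar c)=1$.
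\end{lem}

\begin{proof}
For $Z=1$ this is \cite[Theorem 1.1]{EEKLS}. Otherwise $|Z|=2$. Let $2^n$ be the order of the defect groups. By \cite{Ol}, $c$ has four characters of height $0$. If $n\ge4$, its characters of height $1$ form $\mathrm{Gal}(\bar K/K)$-orbits of lengths $1,2,\dots,2^{n-3}$, one of each length. The block $\bar c$ has dihedral defect groups of order $2^{n-1}$. By \cite{Br}, $\Irr(\bar c)$ consists of four characters of height $0$ together with, if $n\ge4$, orbits of lengths $1,2,\dots,2^{n-4}$ of characters of height $1$.

Inflation preserves heights. So $\Irr(\bar c)$ is the subset of $\Irr(c)$ formed by the characters of height $0$ and the characters of height $1$ whose orbit has length less than $2^{n-3}$. The same description holds for $\sigma(c)$. A Morita equivalence over $\cO$ between $c$ and $\sigma(c)$ preserves heights and orbit lengths, so it matches these subsets. Now $\cO(H/Z)\bar c$ is the image of $\cO Hc$ in the product of the corresponding Wedderburn components, and likewise for $\sigma(c)$. The equivalence therefore passes to these quotients.
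\end{proof}

\begin{prop}\label{prop:mfone}
If $\bG$ is not of type $E_8$, then $\mf(B)=1$.
\end{prop}

\begin{proof}
Type $A$ is covered by \cite[Proposition 5.2]{FK}. By Proposition~\ref{prop:notA}(iii), we may assume that $C^\circ_{\bG^*}(s)$ has an exceptional component. If $s=1$ and $\bG$ is not of type $E_7$, the result is contained in \cite[Propositions 5.1 and 6.2]{FK}. For ${}^2F_4$ one uses the fact, recorded in the proof of the latter, that non-principal unipotent blocks have cyclic or Klein four defect groups. In the remaining cases $\bL^*=C^\circ_{\bG^*}(s)$ is an admissible Levi subgroup, and either $G$ has type ${}^2F_4$ or $\bG$ has type $E_7$.

In type ${}^2F_4$, the group $N=L$ is the direct product of a Suzuki group and an abelian group, and $\ell$ is odd. So $\cO Nb'$ is the tensor product of a block with cyclic defect groups and the group algebra of an $\ell$-group. Hence $\mf(B)=1$.

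Let $\bG$ have type $E_7$, so that $\bL=\bG$ or $\bL$ has type $E_6$. The centre of a Levi subgroup of type $E_6$ is a one-dimensional torus, so $Z(L)$ is cyclic in both cases. After multiplying by an extension of $\hat s$ to $N$, we may assume that $b'$ covers a unipotent block $c$ of $L$. If $\sigma(c)=c$, then $b'$ and $\sigma(b')$ both cover $c$. They then differ by a linear character of $N/L$, and $\mf(B)=1$. So assume that $\sigma(c)\ne c$.

We use the classification of unipotent blocks; see \cite[Theorem 4.4]{CE94}, \cite[Th\'eor\`eme A]{En} and \cite[Theorem 1.2]{KM}. It attaches to $c$ an $F$-stable Levi subgroup $\bM\le\bL$ and a unipotent character $\mu$ of $\bM^F$ of central $\ell$-defect, such that $c$ contains the constituents of $R_\bM^\bL(\mu)$. Lusztig induction commutes with $\sigma$, so $\sigma\mu\ne\mu$. If $\bM=\bL$, then $c$ and $b'$ have the cyclic defect group $Z(L)_\ell$, and we are done.

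Otherwise, since $\mu$ is irrational, $\bL=\bG$ and $\bM$ has type $E_6$. Also $\ell\ne3$, because $\sigma$ moves $\sqrt{-3}$. By the same references, $c$ has a defect group $P\le N_G(\bM)$ with $P\cap\bM=Z(\bM)^F_\ell$, a cyclic group. We may assume that $P$ is not cyclic. Since $|N_\bG(\bM):\bM|=2$, it follows that $\ell=2$ and $P=\langle P\cap\bM,y\rangle$, where $y$ inverts $Z(\bM)$.

The $56$-dimensional $\bG$-module carries an invariant symplectic form, and $Z(\bM)$ has four weight spaces on it, of dimensions $1,27,27,1$. The two lines span a hyperbolic plane, and $y$ interchanges them. As $y$ has determinant $1$ on this plane, $y^2$ acts on it as $-1$. So $y^2$ is the involution of $P\cap\bM$, and $P$ is generalised quaternion. Now apply Lemma~\ref{lem:quaternion}.
\end{proof}

\subsection{Linear and unitary groups}
In type $A$ the order of $N/L$ is unbounded. We show that only the linear characters of $N/L$ which fix $b'$ matter, and we control these by means of the defect group.

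\begin{prop}\label{prop:A}
Suppose that $\bG$ has type $A$, and let $D$ be a defect group of $B$. Then $\sfr(B)\le4g(d(D))$.
\end{prop}

\begin{proof}
Take $\wt\bG=\GL_n$ and $\bL^*=C^\circ_{\bG^*}(s)$, which is an admissible Levi subgroup. After multiplying by an extension of $\hat s$ to $N$, we may assume that $b'$ covers a unipotent block $c$ of $L$. By the Fong--Reynolds theorem, we may replace $N$ by the stabiliser of $c$. These steps preserve the Morita equivalence class of $\bar b'$ and its defect groups. Since $N/L$ is an $\ell'$-group, a defect group $P$ of $c$ is a defect group of $b'$, and $D\cong P/Z$.

The cyclic group $\Lambda=\Irr(N/L)$ acts on $\Irr(N)$ by multiplication, commuting with $\Delta$. It permutes transitively the characters over any given character of $L$, and hence also the blocks covering $c$. Let $E\le\Lambda$ be the stabiliser of $b'$, and let $j$ be the multiplicative order of $\ell$ modulo $|E|$.

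\smallskip
\emph{Step 1: $b'$ is $\Delta$-stable.}
Let $\chi_0\in\Irr(c)$ be unipotent. It is the restriction of a unique unipotent character $\tilde\chi_0$ of $\wt L$. So the stabiliser $N_0$ of $\chi_0$ in $N$ fixes $\tilde\chi_0$. As $N_0/L$ is cyclic, $\tilde\chi_0$ extends to $\wt LN_0$. Restrict such an extension to $N_0$ and induce to $N$. The result is an $\wt L$-stable irreducible character over $\chi_0$. Thus one block covering $c$ is $\Delta$-stable, and by the transitivity of $\Lambda$ all of them are.

\smallskip
\emph{Step 2: $\sfr(B)\le2j$.}
By \eqref{eq:DL} and Lemma~\ref{lem:uniform}(i), both $\sigma$ and $\iota$ fix every $\tilde\chi\in\cE_\ell(\wt L,1)$. In particular they fix $c$. So there are $\varepsilon,\varepsilon'\in\Lambda$ such that the operators $\alpha=\varepsilon\sigma^j$ and $\iota'=\varepsilon'\iota$ of $N$ fix $b'$.

Let $\tilde\chi\in\cE_\ell(\wt L,1)$ be such that $\Omega=\Omega(\tilde\chi)\cap\Irr(b')$ is non-empty. These sets cover $\Irr(b')$, and each is stable under $\alpha$ and $\iota'$. The group $\Delta\times\Lambda$ is transitive on $\Omega(\tilde\chi)$. By Step~1, the stabiliser of $b'$ in this group is $A=\Delta\times E$, so $A$ is transitive on $\Omega$. By the choice of $j$, the operator $\alpha$ commutes with $A$. Since $\varphi_{-1}$ acts trivially on $N/L$, we have $\iota'a=a^{-1}\iota'$ for all $a\in A$. By Lemma~\ref{lem:cancel}, the operator $\alpha\iota'\alpha\iota'^{-1}$ fixes $\Irr(b')$ pointwise. It has degree $\sigma^{2j}$.

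\smallskip
\emph{Step 3: there is a maximal $c$-Brauer pair $(P,f)$ whose canonical character is real.}
Let $\tilde c$ be the block of $\tilde\chi_0$. As $c$ is $\wt L$-stable, we have $\tilde c=\tilde cc$ and $\Br_P(\tilde c)\ne0$. Let $\tilde f$ be a block of $C_{\wt L}(P)$ occurring in $\Br_P(\tilde c)$. It covers a block $f$ of $C_L(P)$ occurring in $\Br_P(c)$.

The group $\mathbf C=C_{\wt\bL}(P)$ is a product of general linear groups. By \cite[Theorem 4.14]{BDR}, the Brauer homomorphism sends the sum of the unipotent blocks of $\wt L$ to the sum of those of $\mathbf C^F$. So $\tilde f$ contains a unipotent character. This character is rational, and it restricts irreducibly to $C_L(P)$, because $C_L(P)\ge[\mathbf C,\mathbf C]^F$. Thus $\kappa$ fixes $f$. It therefore fixes the canonical character $\theta$ of $f$, which is the only element of $\Irr(f)$ with $Z(P)$ in its kernel.

\smallskip
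\emph{Step 4: put $H=N_N(P,f)$ and $C=C_H(P)$. Then $\eta^2$ is trivial on $C$ for every $\eta\in E$.}
The quotient $C/C_L(P)$ embeds in $N/L$, so $\theta$ extends to $C$. Its extensions have defect zero as characters of $C/Z(P)$. They therefore lie in distinct blocks of $C$, and these are all the blocks of $C$ covering $f$. The Fong--Reynolds theorem now gives a bijection between the extensions of $\theta$ and the blocks of $C_N(P)$ covering $f$. This bijection is equivariant for $H$ and for $\Lambda$.

The maximal $b'$-Brauer pairs are $N$-conjugate, and the maximal $c$-Brauer pairs are $L$-conjugate. It follows that the blocks of $C_N(P)$ which cover $f$ and occur in $\Br_P(b')$ form a single non-empty $H$-orbit. Multiplication by $\eta$ fixes $b'$ and commutes with $\Br_P$, so it stabilises this orbit. Hence there are an extension $\theta^+$ of $\theta$ and an element $h\in H$ with ${}^h\theta^+=\eta_C\theta^+$.

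Now $h$ centralises $C/C_L(P)$, so it multiplies every extension of $\theta$ by $\eta_C$. By Step~3, $\kappa\theta^+$ is such an extension. Therefore
\[\eta_C\cdot\kappa\theta^+={}^h(\kappa\theta^+)=\kappa({}^h\theta^+)=\eta_C^{-1}\cdot\kappa\theta^+.\]
By Gallagher's theorem, $\eta_C^2=1$.

\smallskip
\emph{Step 5: $j\le2g(d)$, where $d=d(D)$.}
Since $E$ is cyclic, Step~4 shows that $|E|$ divides $2|N:LC|$. By the Frattini argument $N=LH$, so $N/LC$ is a cyclic $\ell'$-quotient of $H/C\le\mathrm{Aut}(P)$. Thus $|E|$ divides $2n_0$, where $n_0$ is the order of some $\ell'$-element $w$ of $H/C$.

The element $w$ centralises $Z$. By coprime action, $\langle w\rangle$ acts faithfully on $P/Z\cong D$, and hence on $D/\Phi(D)\cong\FF_\ell^d$. Let $j_0$ be the least common multiple of the degrees of the irreducible factors of the characteristic polynomial of $w$ on this space. Then $j_0\le g(d)$, and $n_0$ divides $\ell^{j_0}-1$ because $w$ is semisimple. If $\ell=2$, then $|E|$ is odd and divides $n_0$. If $\ell$ is odd, then $2n_0$ divides $\ell^{2j_0}-1$. In both cases $j\le2j_0$. Together with Step~2, this proves the proposition.
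\end{proof}

\section{Defining characteristic}\label{sec:def}

\begin{prop}\label{prop:def}
Let $G=\bG^F$ be as in Section~\ref{sec:galois}, with $p=\ell$. Let $B$ be a block algebra of $\cO G$ with defect group $D\ne1$. Then $\sfr(B)\le2d(D)$ if $\bG$ has type $A$, $\sfr(B)\le4$ if $\bG$ has type $E_8$, and $\sfr(B)\le2$ otherwise.
\end{prop}

\begin{proof}
Take $\bL=\bG$. We first choose $a\ge1$ and $j=\pm p^a$ so that the $j$th power map is the identity on $\Delta$. Outside type $A$, the exponent of $\Delta$ is prime to $p$ and divides $3$ or $4$, so we can take $a=1$. In type $A$, write $G=\SL_n(q)$ or $\mathrm{SU}_n(q)$ with $q=p^a$, and take $j=q$ or $j=-q$, respectively. In this case $a\le d(D)$. Indeed, $D$ is a Sylow $p$-subgroup of $G$ \cite[Theorem 6.18]{CE}, so it has the additive group of $\FF_q$ or $\FF_{q^2}$ as a quotient.

Let $\gamma=\sigma^a$ if $j>0$, and $\gamma=\sigma^a\kappa$ if $j<0$. Put $\alpha(\chi)=\gamma\circ\chi\circ\varphi_j^{-1}$. Characters of finite tori have $p'$-order, so $\alpha$ fixes all Deligne--Lusztig characters of $\wt G$, by \eqref{eq:DL} and Lemma~\ref{lem:phi}. By the choice of $j$, it commutes with $\Delta$. Apply Proposition~\ref{prop:key} with $\cY=\Irr(\wt G)$. The operator $\beta$ has degree $\sigma^{2a}$. It fixes $\Irr(G)$ pointwise if $\bG$ is not of type $E_8$, and $\beta^2$ does so in type $E_8$. The result follows from Lemma~\ref{lem:operator}.
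\end{proof}

\section{Alternating groups, sporadic groups and exceptional covers}\label{sec:spor}

\begin{prop}\label{prop:spor}
Let $B$ be a block algebra of $\cO G$. If $G$ is a simple alternating group or its double cover, then $\sfr(B)\le2$. If $G\in\cX$, then $\sfr(B)\le30$.
\end{prop}

\begin{proof}
In the first case, the character formulae of Frobenius and Schur show that all character values lie in a compositum of quadratic fields. So they are fixed by $\sigma^2$.

Let $G\in\cX$ and $S=G/Z(G)$. The exponent $e$ of $Z(G)$ divides $12$. By \cite{Atlas}, the size of each family of algebraically conjugate classes of the simple group $S$ divides the even number $m$ given below.
\[
\begin{array}{c|c|c}
S & m & e\text{ is at most}\\ \hline
Ly & 30 & 1\\
J_1,\ J_3,\ J_4,\ Ru,\ O'N,\ Sz(8) & 6 & 3\\
{}^2F_4(2)' & 4 & 1\\
\text{all others} & 2 & 12
\end{array}
\]
Define a power map $\pi$ on $G$ by $\pi(x)=x_\ell x_{\ell'}^\ell$, so that $\sigma\circ\chi=\chi\circ\pi$ for every character $\chi$. Then $\pi^m$ fixes every class of $S$, and it fixes $Z(G)$ pointwise because $m$ is even. So for $x\in G$, the element $\pi^m(x)$ is conjugate to $xz$ for some $z\in Z(G)$, and $\pi^{me}(x)$ is conjugate to $xz^e=x$. Thus $\sigma^{me}$ fixes $\Irr(G)$ pointwise, and $me\le30$.
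\end{proof}

\section{Blocks with a normal homocyclic defect group}\label{sec:normal}

The examples for Theorem~\ref{thm:sharp} rest on the following computation.

\begin{prop}\label{prop:normal}
Let $E=\langle w\rangle$ be an $\ell'$-group of order $n$ which acts faithfully on a homocyclic $\ell$-group $D$ of exponent greater than $n$. Then $A=\cO(D\rtimes E)$ is a block algebra, and $\sfr(A)$ is the multiplicative order of $\ell$ modulo $n$.
\end{prop}

\begin{proof}
The normal $\ell$-subgroup $D$ is self-centralising, so $A$ is a block algebra. If $\ell^m\equiv1\pmod n$, then $\sigma^m$ fixes all characters of $D\rtimes E$. Conversely, suppose that an $\cO$-algebra automorphism $\tau$ of $A$ induces $\chi\mapsto\sigma^m\chi$. Put $u=\ell^m$. We must show that $u\equiv1\pmod n$.

For $\lambda\in\Irr(E)$, let $\epsilon_\lambda\in\cO E$ be the corresponding idempotent. These idempotents are primitive and pairwise non-conjugate in $A$, and their sum is $1$. The action of $\tau$ on the characters inflated from $E$ shows that $\tau(\epsilon_\lambda)$ is conjugate to $\epsilon_{\lambda^u}$. After composing with an inner automorphism, we may assume that $\tau(\epsilon_\lambda)=\epsilon_{\lambda^u}$ for all $\lambda$. For $\nu\in\Irr(E)$, put
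\[R_\nu=\{x\in\cO D: wxw^{-1}=\nu(w)x\}.\]
Then $x\epsilon_\lambda=\epsilon_{\nu\lambda}x$ for $x\in R_\nu$, and $\epsilon_{\nu\lambda}A\epsilon_\lambda=R_\nu\epsilon_\lambda$.

Let $J$ be the radical of $kD$ and put $V=J/J^2$. For $\nu\ne1$, the module $R_\nu$ lies in the augmentation ideal and maps onto the $\nu$-eigenspace $V_\nu$ of $V$. Write $\bar x\in V_\nu$ for the image of $x\in R_\nu$. Suppose that $\nu\ne1$ and $V_\nu\ne0$, and choose $x\in R_\nu$ with $\bar x\ne0$. For $0\le i<n$ we have $\tau(x\epsilon_{\nu^i})=y_i\epsilon_{\nu^{ui}}$ with $y_i\in R_{\nu^u}$. Multiplying these equations in decreasing order of $i$ gives
\[\tau(x^n\epsilon_1)=y\epsilon_1,\qquad\text{where } y=y_{n-1}\cdots y_0.\]
Both $x^n$ and $y$ lie in $R_1$.

Let $\mu\in\Irr(D)$ and $\chi=\Ind_D^{D\rtimes E}\mu$. The values of $\chi$ are sums of roots of unity of $\ell$-power order. So $\sigma$ fixes $\chi$, and therefore $\chi\circ\tau=\chi$ on $A$. An element $v\in R_1$ acts on the induced module as the scalar $\mu(v)$, and $\chi(\epsilon_1)=1$. Hence $\mu(x^n)=\mu(y)$. This holds for every $\mu$, so $x^n=y_{n-1}\cdots y_0$ in $\cO D$.

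By the assumption on the exponent, $J^n/J^{n+1}$ is the $n$th symmetric power of $V$. Thus $\bar x^n=\bar y_{n-1}\cdots\bar y_0$ in the symmetric algebra of $V$. By unique factorisation, $\bar y_0$ is a non-zero multiple of $\bar x$. But $\bar y_0\in V_{\nu^u}$, so $\nu^u=\nu$. Since $E$ acts faithfully on $V$, the characters $\nu$ with $V_\nu\ne0$ generate $\Irr(E)$. Hence $u\equiv1\pmod n$.
\end{proof}

\begin{cor}\label{cor:torus}
In the setting of Section~\ref{sec:BDR}, suppose that $\bL^*=C^\circ_{\bG^*}(s)$ is a torus and that $N/L$ is cyclic of order $n$. Suppose also that the Sylow $\ell$-subgroup $D$ of $L$ is homocyclic of exponent greater than $n$, and that $N/L$ acts faithfully on $D$. Then $\cE_\ell(G,s)$ is a single block with defect group $D$, and its strong Frobenius number is the order of $\ell$ modulo $n$.
\end{cor}

\begin{proof}
Multiplication by an extension of $\hat s$ to $N$ identifies the sum of the block algebras of $N$ over $\cE_\ell(L,s)$ with $\cO(N/L_{\ell'})$. By the Schur--Zassenhaus theorem, $N/L_{\ell'}\cong D\rtimes(N/L)$. Now apply Theorem~\ref{thm:BDR} and Proposition~\ref{prop:normal}.
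\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the classification of finite simple groups. If $G\in\cX$ or $G/Z(G)$ is alternating, then $\mf(B)=1$ by \cite[Section 7]{FK}, and (ii) follows from Proposition~\ref{prop:spor}.

Otherwise $G=\bG^F/Z$, with $\bG$ and $F$ as in Section~\ref{sec:galois} and $Z$ central. Each block algebra of $\bG^F/Z$ is isomorphic to one of $\bG^F/Z_\ell$ with isomorphic defect groups. So we may assume that $Z$ is an $\ell$-group. If $p\ne\ell$, the bounds over $\cO$ follow from Propositions~\ref{prop:notA}, \ref{prop:mfone} and~\ref{prop:A}. If $p=\ell$, then $Z=1$, and $\mf(B)=1$ by \cite[Proposition 6.1]{FK}. In this case (ii) is clear if $D=1$, and otherwise follows from Proposition~\ref{prop:def}, since $d\le g(d)$. The statements over $k$ follow from Proposition~\ref{prop:basic}.
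\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) The value $1$ is attained by blocks of defect zero. Let $m\ge2$ and $n=\ell^m-1$. Choose a prime $q\equiv1\pmod{n\ell^m}$ and an element $\zeta\in\FF_q^\times$ of order $n$. Let $G=\SL_n(q)$ and $\tilde s=\mathrm{diag}(1,\zeta,\dots,\zeta^{n-1})$. Then $L$ is the diagonal torus, and $N/L$ is generated by an $n$-cycle. The Sylow $\ell$-subgroup of $L$ is homocyclic of exponent at least $\ell^m>n$, and $N/L$ acts faithfully on it. By Corollary~\ref{cor:torus}, the block $\cE_\ell(G,s)$ has strong Frobenius number $m$.

(ii) Write $d=d_1+\dots+d_t$ with $m:=\mathrm{lcm}(d_1,\dots,d_t)=g(d)$, and put $n=m(\ell-1)$. Since $m$ divides $\ell-1$, we have $\ell\nmid n$ and $n<\ell^2$. By Dirichlet's theorem there is a prime $q>nt^2+1$ such that $q\equiv1\pmod n$ and $q$ has order $\ell-1$ modulo $\ell^2$. In particular, $\ell\nmid q-1$.

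Let $\zeta\in\FF_q^\times$ have order $n$. Choose $v_1,\dots,v_t\in\FF_q^\times$ such that
\[v_i^{(q-1)/n}=\zeta^{d_i}\]
and the powers $v_i^t$ are distinct. This is possible because each equation has $(q-1)/n>t^2$ solutions. Let $G=\SL_{tn}(q)$, and let $\tilde s\in\GL_{tn}(q)$ have characteristic polynomial $\prod_i(X^n-v_i)$. Write $\Sigma_i$ for the set of roots of $X^n-v_i$, and $\Sigma$ for the union of these sets. The roots are distinct and have order dividing $n(q-1)$, so $\tilde s$ is a regular semisimple $\ell'$-element.

If a scalar $\xi$ stabilises $\Sigma$, then multiplication by $\xi^n$ permutes the $v_i$. Taking their product gives $\xi^{nt}=1$, and then $\xi^n=1$ because the $v_i^t$ are distinct. So the scalars which stabilise $\Sigma$ form the group $\langle\zeta\rangle\le\FF_q^\times$. Hence $N/L$ is cyclic of order $n$.

We may identify $\wt L$ with the group of functions $y\colon\Sigma\to\overline\FF_q^\times$ satisfying $y(a^q)=y(a)^q$. A generator $w$ of $N/L$ then acts by $(wy)(a)=y(\zeta a)$. For $a\in\Sigma_i$ we have $a^q=\zeta^{d_i}a$. Therefore
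\[\wt L\cong\prod_{i=1}^t\bigl(\FF_{q^{n/d_i}}^\times\bigr)^{d_i}.\]
On the $i$th term, $w$ permutes the $d_i$ factors cyclically, and $w^{d_i}$ acts as the $q$th power map.

Each $n/d_i$ is a multiple of $\ell-1$ and is prime to $\ell$. So the Sylow $\ell$-subgroup of each of the $d$ cyclic factors has order $(q^{\ell-1}-1)_\ell\ge\ell^2>n$, and the $q$th power map has order $\ell-1$ on it. As $|\wt L:L|=q-1$ is prime to $\ell$, the Sylow $\ell$-subgroup $D$ of $L$ is homocyclic of rank $d$. The order of $w$ on $D$ is the least common multiple of the numbers $d_i(\ell-1)$, which is $n$. So Corollary~\ref{cor:torus} applies.

Finally, $\ell^r\equiv1\pmod n$ if and only if $m$ divides $1+\ell+\dots+\ell^{r-1}$. This sum is congruent to $r$ modulo $m$. Hence $\ell$ has order $m=g(d)$ modulo $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:basic}]
A finite-dimensional $k$-algebra with Morita Frobenius number $m$ has its basic algebra defined over $\FF_{\ell^m}$ \cite[Lemma 2.8]{FK}. Now apply Theorem~\ref{thm:main}(i).
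\end{proof}

\begin{rem}
The bound $2$ in Theorem~\ref{thm:main}(ii) is also attained. Let $\ell$ be odd with $\ell\equiv2\pmod3$, and let $G$ be the simply connected group $E_6(q)$ with $q\equiv1\pmod{12\ell}$. Let $s$ be an element of the split torus of $\bG^*$ at which all simple roots take the same value of order $12$. Then $s$ is regular, and the lowest root takes the same value at $s$. So $s$ is fixed by the Weyl group element of order $3$ which rotates the extended Dynkin diagram. Corollary~\ref{cor:torus} applies with $n=3$ and gives a block with strong Frobenius number $2$.
\end{rem}

\end{document}
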